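\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{The Erd\H{o}s--Moser Problem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\ba,\bb\in\CC^n$ and a uniformly random permutation $\pi$, let $\rho(\ba,\bb)$ be the largest probability with which $\sum_i a_ib_{\pi(i)}$ takes any one value. We prove that for all large $n$, among vectors with distinct entries, $\rho(\ba,\bb)$ is maximised precisely when both vectors are arithmetic progressions; the maximum is $(12/\sqrt{2\pi}+o(1))n^{-5/2}$. This is the analogue for permutations of Stanley's solution to the Erd\H{o}s--Moser problem, and the best previous bound was $n^{-5/2+o(1)}$. We also prove an analogue of Hal\'asz's theorem and a bound for vectors with repeated entries, both of which are sharp up to constants.
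\end{abstract}

\maketitle

\section{Introduction}
This paper is about anticoncentration on the symmetric group. Our aim is to carry the sharp results of Littlewood--Offord theory over from sums of independent terms to sums whose terms are matched up by a random permutation.

Given non-zero reals $a_1,\dots,a_n$, the sum of a uniformly random subset of them takes any one value with probability $O(n^{-1/2})$, as Erd\H{o}s~\cite{Erdos45} deduced from Sperner's theorem. Erd\H{o}s and Moser (see~\cite{Erdos65}) asked what happens when the $a_i$ are distinct. S\'ark\"ozy and Szemer\'edi~\cite{SS} showed that the probability drops to $O(n^{-3/2})$, and Stanley~\cite{Stanley} showed that it is maximised by an arithmetic progression. Hal\'asz~\cite{Halasz} obtained the bound $O_r(n^{-r-1/2})$ when no non-empty signed sum of at most $2r$ of the $a_i$ vanishes. Gunby, He, Narayanan and Spiro~\cite{GHNS} later derived this last bound from a theorem about antichain codes; their work came out of a search for versions of Hal\'asz's theorem in other anticoncentration problems.

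A basic problem of this kind is the following. For $\ba,\bb\in\CC^n$ and a uniformly random permutation $\pi$ of $[n]$, let
\[S=\sum_{i=1}^n a_ib_{\pi(i)}\qquad\text{and}\qquad\rho(\ba,\bb)=\max_{t\in\CC}\Prob[S=t].\]
These \emph{permutation sums} are the subject of Hoeffding's combinatorial central limit theorem~\cite{Hoeffding}, and $\rho(\ba,\bb)$ measures how much of an orbit of the symmetric group can lie on a hyperplane. Note that $\rho$ is unchanged if we reorder the entries of either vector, or apply an invertible affine map of $\CC$ to them.

For real vectors with $\ba$ having distinct entries and $\bb$ non-constant, Pawlowski~\cite{Pawlowski} found the optimal bound on $\rho$, which has order $1/n$; see~\cite{HMS,Soze} for earlier work. The counterpart of the Erd\H{o}s--Moser problem is to ask how large $\rho$ can be when \emph{both} vectors have distinct entries. Arithmetic progressions give $\rho=\Omega(n^{-5/2})$. For real vectors, Do, Nguyen, Phan, Tran and Vu~\cite{DNPTV} and Hunter, Pohoata and Zhu~\cite{HPZ} proved that $\rho\le n^{-5/2+o(1)}$; related bounds are due to Berger, Berkowitz, Devlin and Vu~\cite{BBDV}. To our knowledge, even the order of magnitude had not been determined. Our main result solves the problem exactly for large $n$. Write $\rho_n$ for the value of $\rho$ when $\ba=\bb=(1,2,\dots,n)$.

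\begin{theorem}\label{thm:main}
For all sufficiently large $n$, if $\ba,\bb\in\CC^n$ each have distinct entries, then
\[\rho(\ba,\bb)\le\rho_n=\left(\frac{12}{\sqrt{2\pi}}+o(1)\right)n^{-5/2}.\]
Equality holds if the entries of each vector form an arithmetic progression, and in all other cases $\rho(\ba,\bb)\le(1-5n^{-2})\rho_n$.
\end{theorem}

Unlike Stanley's theorem, this says nothing about small $n$. On the way to Theorem~\ref{thm:main} we prove the following version of Hal\'asz's theorem, in which the gains from the two vectors multiply.

\begin{theorem}\label{thm:halasz}
Fix $r,s\ge1$ and let $\ba,\bb\in\CC^n$. If the $\binom nr$ sums of $r$ entries of $\ba$ are distinct, and the $\binom ns$ sums of $s$ entries of $\bb$ are distinct, then
\[\rho(\ba,\bb)=O_{r,s}\left(n^{-r-s-1/2}\right).\]
\end{theorem}

The exponent is optimal for all $r$ and $s$. Indeed, by a construction of Bose and Chowla~\cite{BC}, the hypotheses can be met by integer vectors with entries $O_r(n^r)$ and $O_s(n^s)$ respectively. Then $S$ is an integer with standard deviation $O_{r,s}(n^{r+s+1/2})$, and Chebyshev's inequality gives a matching lower bound.

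The same method handles repeated entries. If the values in $\ba$ have multiplicities $m_1\ge m_2\ge\cdots$, let $M(\ba)=\sum_i(i-1)^2m_i$. The idea of bounding $\rho$ by such a statistic is from~\cite{HPZ}, where the bounds lose lower-order factors.

\begin{theorem}\label{thm:mult}
There is an absolute constant $C$ for which the following holds. Let $\ba,\bb\in\CC^n$ be non-constant, and suppose either that $M(\ba)M(\bb)\ge C(n\log n)^3$ or that $\ba$ has distinct entries. Then
\[\rho(\ba,\bb)=O\left(\sqrt{\frac{n}{M(\ba)M(\bb)}}\right).\]
\end{theorem}

This is sharp for every admissible choice of multiplicities, as we see from Chebyshev's inequality on taking the $i$th most frequent value in each vector to be $i-1$. The threshold $(n\log n)^3$ also has the right order. If $\ba=\bb$ has $\lfloor\sqrt{n\log n}/2\rfloor$ distinct non-zero entries and is otherwise zero, then all terms of $S$ vanish with probability $n^{-1/4+o(1)}$, whereas the bound above would be $O(1/n)$.

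Our proofs are Fourier-analytic and use several known ideas. The study of level sets through their sumsets is due to Hal\'asz~\cite{Halasz}, and the passage from a large level set to a slowly growing sumset follows Nguyen and Vu~\cite{NV}. Nguyen~\cite{Nguyen} used inverse theory to prove a stability theorem for the original Erd\H{o}s--Moser problem. The main additional ingredients are a sum-product estimate with no logarithmic loss, Lemma~\ref{lem:key}, and an interpolation argument that turns stability into an exact result.

\section{Proofs of the Hal\'asz-type bounds}
We first fix some notation. We write $\|x\|$ for the distance from $x$ to the nearest integer, $e(x)$ for $\exp(2\pi ix)$, and $kD$ for the $k$-fold sumset of a set $D$.

We work in a finitely generated additive subgroup $G\subset\CC$ containing all the products under consideration. As $G$ is isomorphic to some $\Z^d$, the homomorphisms $\theta\colon G\to\R/\Z$ form a torus. We write $\mu$ for the Haar probability measure on this torus, and unmarked integrals are with respect to $\mu$. For a finitely supported random element $Z$ of $G$, put $\widehat Z(\theta)=\E\,e(\theta(Z))$. Parseval's identity and Fourier inversion give
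\begin{equation}\label{eq:fourier}
\int|\widehat Z|^2\le\max_t\Prob[Z=t]\le\int|\widehat Z|.
\end{equation}

Given finite multisets $A,B\subset\CC$, a \emph{random rectangle} is a product $(a-a')(b-b')$, where $a,a'\in A$ and $b,b'\in B$ are independent and uniform. We set
\[g_{A,B}(\theta)=\E\left\|\theta\big((a-a')(b-b')\big)\right\|^2,\]
and we identify a vector with the multiset of its entries. By Minkowski's inequality, $\sqrt{g_{A,B}}$ is a subadditive function of $\theta$.

Rectangles arise because a transposition changes $S$ by a product of this form. This leads to the following estimate. A sharper version is due to Roos~\cite{Roos}; we include a proof for completeness.

\begin{lemma}\label{lem:char}
For all $\theta$, we have $|\widehat S(\theta)|\le3\exp(-ng_{\ba,\bb}(\theta)/400)$.
\end{lemma}
\begin{proof}
Let $h(i,j,k,l)=\|\theta((a_i-a_j)(b_k-b_l))\|^2\in[0,1/4]$, so that the average of $h$ is $g=g_{\ba,\bb}(\theta)$. Let $m=\lfloor n/100\rfloor$, choose a uniformly random sequence $i_1,j_1,\dots,i_m,j_m$ of distinct indices independently of $\pi$, and put $h_r=h(i_r,j_r,\pi(i_r),\pi(j_r))$. Averaging over the $2^m$ ways of swapping the values of $\pi$ within these pairs, and using $|\cos\pi x|\le\exp(-\|x\|^2)$, we get
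\[|\widehat S(\theta)|\le\E\exp(-h_1-\dots-h_m).\]

Call the first two arguments of $h$ rows and the last two columns. Define the weight of a row or column to be $n^{-4}$ times the sum of $h$ over the quadruples containing it. Every weight is at most $1/(2n)$, and the rows have total weight at most $2g$, as do the columns. Let $W_r$ be the total weight of the rows and columns used by $h_1,\dots,h_r$. The rows and the columns counted by $W_m$ form independent uniformly random $2m$-sets. So Maclaurin's inequality and the bound $\exp(x)\le1+2x$ on $[0,1]$ give
\[\E\exp(2nW_m)\le(1+8g)^{4m}\le\exp(ng/2),\]
and hence $\Prob[W_m>g/2]\le\exp(-ng/2)$.

Given the first $r-1$ quadruples, the next one is uniform among those with distinct unused rows and distinct unused columns. Since $h$ vanishes when $i=j$ or $k=l$, the conditional mean of $h_r$ is at least $g-W_{r-1}$. If $W_{r-1}\le g/2$, the conditional mean of $\exp(-h_r)$ is therefore at most $1-g/4$. It follows that
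\[|\widehat S(\theta)|\le(1-g/4)^m+\exp(-ng/2)\le3\exp(-ng/400).\qedhere\]
\end{proof}

It remains to bound the measure of the set where $g_{A,B}$ is small. The usual way to do this is to apply~\eqref{eq:fourier} to a random rectangle. For a sharp result we would need two independent rectangles to coincide with probability $O(1/(|A||B|))$, and this is false: for arithmetic progressions, the repetitions in the multiplication table cost a logarithm.

However, $g_{A,B}$ controls not only single rectangles but any bounded sum of them, and we are free to choose how the summands are correlated. We use this freedom to build a sum with two scales, a coarse one that encodes an element of $A$ and a fine one that encodes an element of $B$. The fine scale comes from nearest neighbours, which were used in the sum-product problem by Solymosi~\cite{Solymosi}. Put $\eta_0=10^{-5}$ and $C_0=10^5$.

\begin{lemma}\label{lem:key}
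If $A,B\subset\CC$ are finite sets with at least two elements each, then for all $0<\eta\le\eta_0$ we have
\[\mu\{\theta:g_{A,B}(\theta)\le\eta\}\le\frac{C_0\sqrt\eta}{|A||B|}.\]
\end{lemma}
\begin{proof}
For $a\in A$, let $f(a)$ be a nearest point of $A\setminus\{a\}$ to $a$. Two points with the same image under $f$ subtend an angle of at least $\pi/3$ there, so $f$ is at most $6$-to-one. Let $\delta$ be a median of the distances $|f(a)-a|$. Let $A_1$ and $A_2$ consist of those $a$ for which this distance is at most $\delta$ and at least $\delta$ respectively. Then $|A_1|,|A_2|\ge|A|/2$, and the points of $A_2$ are pairwise at least $\delta$ apart.

Let $Z=b-b'$ for independent uniform $b,b'\in B$, and let $z$ be a median of $|Z|$ conditioned on $Z\ne0$. Let $Z_1$ and $Z_2$ have the distribution of $Z$ conditioned on $0<|Z|\le z$ and on $|Z|\ge z$ respectively; both events have probability at least $1/4$. Choose $a_1\in A_1$, $a_2\in A_2$ and $a'\in A$ uniformly, with all five variables independent, and set
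\[\xi=(f(a_1)-a_1)Z_1+(a_2-a')Z_2.\]

\begin{claim}\label{claim:atoms}
For every $t$, we have $\Prob[\xi=t]\le72/(|A||B|)$.
\end{claim}
\begin{proof}
Condition on $a_1$, $a'$ and $Z_2$. The first summand has modulus at most $\delta z$. As $a_2$ varies, the second takes values that are pairwise at least $\delta z$ apart, and by comparing areas, at most $9$ of these lie within $\delta z$ of $t$. For each such $a_2$ there is at most one value of $Z_1$ with $\xi=t$, and it has probability at most $4/|B|$.
\end{proof}

\begin{claim}\label{claim:energy}
For every $\theta$, we have $\E\|\theta(\xi)\|^2\le500\,g_{A,B}(\theta)$.
\end{claim}
\begin{proof}
Write $\xi=(f(a_1)-a')Z_1-(a_1-a')Z_1+(a_2-a')Z_2$. Each of these three products takes any given value with at most $12\cdot4=48$ times the probability that a random rectangle does. Hence $\E\|\theta(\xi)\|^2\le9\cdot48\,g_{A,B}(\theta)$.
\end{proof}

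Let $T_\eta=\{\theta:g_{A,B}(\theta)\le\eta\}$. By Claim~\ref{claim:energy}, on $T_{\eta_0}$ we have $|\widehat\xi|\ge1-2\pi^2\cdot500\eta_0\ge0.9$. Claim~\ref{claim:atoms} and~\eqref{eq:fourier} then give $\mu(T_{\eta_0})\le100/(|A||B|)$. We also have $\mu(T_{\eta_0})<1$: a random rectangle is non-zero with probability at least $1/4$, so $\int g_{A,B}\ge1/48$.

Now let $k=\lfloor\sqrt{\eta_0/\eta}\rfloor\ge\sqrt{\eta_0/\eta}/2$, so that $kT_\eta\subset T_{\eta_0}$ by subadditivity. Kneser's theorem~\cite{Kneser} states that non-empty compact subsets $X,Y$ of a torus satisfy $\mu(X+Y)\ge\min\{1,\mu(X)+\mu(Y)\}$. As $\mu(T_{\eta_0})<1$, it follows that $k\mu(T_\eta)\le\mu(T_{\eta_0})$, which proves the lemma.
\end{proof}

Integrating Lemma~\ref{lem:key} against $\lambda\exp(-\lambda\eta)\,d\eta$, we find that for all $\lambda>0$ and every measurable function $\psi$ with values in $[0,1]$,
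\begin{equation}\label{eq:integral}
\int\psi\exp(-\lambda g_{A,B})\le\frac{C_0}{|A||B|\sqrt\lambda}+\exp(-\eta_0\lambda)\int\psi.
\end{equation}
Both Theorem~\ref{thm:halasz} and Theorem~\ref{thm:mult} follow from this.

\begin{proof}[Proof of Theorem~\ref{thm:halasz}]
Let $A$ be the set of sums of $r$ entries of $\ba$, and $B$ the set of sums of $s$ entries of $\bb$. A uniform element of $A$ is the sum along a uniformly random sequence of $r$ distinct indices, and similarly for $B$. Expanding, we see that a random rectangle for $A,B$ is a sum of $rs$ terms, each distributed as a random rectangle for $\ba,\bb$. Thus $g_{A,B}\le(rs)^2g_{\ba,\bb}$. By~\eqref{eq:fourier}, Lemma~\ref{lem:char} and~\eqref{eq:integral},
\[\rho(\ba,\bb)\le3\int\exp\left(-\frac{n\,g_{A,B}}{400(rs)^2}\right)\le\frac{60C_0rs}{\sqrt n\binom nr\binom ns}+3\exp\left(-\frac{\eta_0n}{400(rs)^2}\right).\qedhere\]
\end{proof}

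\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We may assume that $n$ is large. Let $A_N$ be the set of the $N$ most frequent values in $\ba$, and let $w_N=N(m_N-m_{N+1})/n$, where the sequence of multiplicities is extended by zeros. A uniform entry of $\ba$ can be sampled by choosing $N$ with probability $w_N$ and then a uniform element of $A_N$. Put
\[M^*(\ba)=n\sum_{N\ge2}w_NN^2=8m_2+\sum_{N\ge3}\big(N^3-(N-1)^3\big)m_N.\]
Then $M(\ba)\le M^*(\ba)\le n^3$, and $N^3\le M^*(\ba)$ whenever $N\ge2$ and $w_N>0$. Define $B_L$, $w'_L$ and $M^*(\bb)$ in the same way, and let
\[\Sigma=\sqrt{M^*(\ba)M^*(\bb)/n}\qquad\text{and}\qquad\Lambda=\big(M^*(\ba)M^*(\bb)\big)^{1/3}/n.\]

Sample $N$ and $L$ independently as above, and then a random rectangle $(a-a')(b-b')$ for $A_N,B_L$. Subtract an independent uniform entry of $\ba$ from both $a$ and $a'$, do likewise for $b$ and $b'$, and expand. This writes our rectangle as a signed sum of four random rectangles for $\ba,\bb$. Hence
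\[16n\,g_{\ba,\bb}\ge n\sum_{N,L\ge2}w_Nw'_L\,g_{A_N,B_L}=\sum_{N,L\ge2}\gamma_{N,L}\frac{\Sigma^2}{(NL)^2}\,g_{A_N,B_L},\]
where the weights $\gamma_{N,L}=nw_Nw'_L(NL)^2/\Sigma^2$ sum to $1$. Whenever $\gamma_{N,L}>0$ we have $\Sigma^2/(NL)^2\ge\Lambda$. So by~\eqref{eq:integral} and the convexity of the exponential, there is an absolute $c>0$ such that
\begin{equation}\label{eq:mixture}
\int\psi\exp(-ng_{\ba,\bb}/400)\le O(1/\Sigma)+\exp(-c\Lambda)\int\psi
\end{equation}
for every $\psi$ with values in $[0,1]$.

If $M(\ba)M(\bb)\ge C(n\log n)^3$ with $C$ large, then $\exp(-c\Lambda)\le n^{-5/2}\le1/\Sigma$. In this case we are done by Lemma~\ref{lem:char}, on taking $\psi=1$.

Otherwise $\ba$ has distinct entries and $M(\bb)=O(\log^3n)$. Now $\Sigma=nM^*(\bb)^{1/2}$ and $\Lambda=M^*(\bb)^{1/3}$. Translate $\bb$ so that its most frequent value is $0$, and let $b_1,\dots,b_m$ be its non-zero entries, so that $1\le m\le M(\bb)$. Independent uniform entries $X_1,\dots,X_m$ of $\ba$ are distinct with probability at least $1/2$. It is therefore enough to show that $Y=\sum_jb_jX_j$ takes each value with probability $O(1/\Sigma)$.

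If $m\le3$, then $\Sigma=O(n)$ and this is clear. If $m\ge4$, put $\psi=|\widehat Y|^{1/2}$. H\"older's inequality and~\eqref{eq:fourier}, applied to four of the terms $b_jX_j$, give $\int\psi\le1/n$. Since $\cos2\pi x\le1-8\|x\|^2$, we also have
\[|\widehat Y(\theta)|^2\le\exp\Big(-8\sum_{j=1}^m\E\|\theta(b_j(X_1-X_2))\|^2\Big)\le\exp(-2ng_{\ba,\bb}(\theta)).\]
Thus $|\widehat Y|\le\psi\exp(-ng_{\ba,\bb}/2)$, and~\eqref{eq:mixture} gives $\int|\widehat Y|\le O(1/\Sigma)+\exp(-c\Lambda)/n=O(1/\Sigma)$.
\end{proof}

\section{Proof of the main result}
We first show that a nearly extremal pair of vectors consists, up to affine maps, of integer vectors close to $(1,\dots,n)$. We then compare such a pair with the arithmetic progressions directly. In this section, an event holds \emph{with high probability} if it has probability $1-o(1)$, and $\phi$ is the standard normal density.

For a real vector or set $x$ with $m$ entries and mean $\bar x$, let $V(x)=\sum_i(x_i-\bar x)^2$. The permutation sum of two such vectors $x,y$ has mean $m\bar x\bar y$ and variance $V(x)V(y)/(m-1)$. Hoeffding's theorem~\cite{Hoeffding} states that it is asymptotically normal provided that $\max_{i,j}|(x_i-\bar x)(y_j-\bar y)|$ is of smaller order than its standard deviation. We write $\sigma$ for this standard deviation when $x=y=(1,\dots,n)$, so $\sigma=(1+o(1))n^{5/2}/12$.

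If $x_1<\dots<x_m$ are integers, we can write $x_i-\bar x=u_i+\alpha_i$, where $u_i=i-(m+1)/2$. The sequence $\alpha$ has sum zero and non-negative integer increments. Summation by parts gives
\begin{equation}\label{eq:variance}
\langle\alpha,u\rangle=\sum_{i<m}\frac{i(m-i)}2(\alpha_{i+1}-\alpha_i)\ge0,\quad\text{so}\quad V(x)\ge\frac{m(m^2-1)}{12}+\sum_i\alpha_i^2.
\end{equation}

Call a set $A\subset\Z$ \emph{$K$-regular} if $A\subset[-Kn,Kn]$, $n/2\le|A|\le n$, and every residue class to every modulus $q\ge2$ misses at least $n/K$ elements of $A$. For such sets we take $G=\Z$ and identify $\theta$ with an element of $\R/\Z$.

\begin{lemma}\label{lem:local}
Fix $K$, and let $A$ and $B$ be $K$-regular. Then
\[g_{A,B}(\theta)=\Omega_K\big(\min\{1,n^4\|\theta\|^2\}\big).\]
Moreover, if $|A|=|B|$ and the permutation sum $R$ of $A$ and $B$ has standard deviation $\tau$, then $\tau\,\Prob[R=t]=\phi((t-\E R)/\tau)+o(1)$, uniformly in $A$, $B$ and $t\in\Z$.
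\end{lemma}
\begin{proof}
Write $g=g_{A,B}$. For the first assertion, it suffices to show that if $g(\theta)\le\eta$, where $\eta>0$ is small in terms of $K$, then $\|\theta\|=O_K(\sqrt\eta/n^2)$. Note that $\sqrt{g(x)}\le4K^2n^2\|x\|$ for all $x$. Put $J=\lceil16C_0K^2\rceil$ and $\varepsilon=J\sqrt\eta/(4K^2n^2)$. By subadditivity, $g\le4J^2\eta$ on the $J+1$ arcs of radius $\varepsilon$ centred at $0,\theta,\dots,J\theta$. By Lemma~\ref{lem:key}, their union has measure at most $32C_0K^2\varepsilon$, which is less than their total length. So two of them meet, and $\theta$ is within $2\varepsilon$ of a reduced fraction $p/q$ with $q\le J$. In particular, $g(p/q)\le(2J+1)^2\eta$.

Suppose that $q\ge2$, and fix a prime factor of $q$. By regularity, a random rectangle is not divisible by this prime with probability at least $K^{-2}$. Hence $g(p/q)\ge(KJ)^{-2}$, a contradiction for small $\eta$. Thus $q=1$ and $\|\theta\|\le2\varepsilon$, as required.

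For the second assertion, $\tau=\Theta_K(n^{5/2})$ by~\eqref{eq:variance}, so $R$ is asymptotically normal by Hoeffding's theorem. By Lemma~\ref{lem:char} and the first assertion, $|\widehat R(\theta)|\le3\exp(-c\tau^2\theta^2)+3\exp(-cn)$ for $|\theta|\le1/2$, where $c=c(K)>0$. The result follows from Fourier inversion and dominated convergence.
\end{proof}

Since $[n]$ is $3$-regular, Lemma~\ref{lem:local} shows that $\rho_n=(\phi(0)+o(1))/\sigma$, which is the formula in Theorem~\ref{thm:main}. Our stability result is as follows.

\begin{lemma}\label{lem:stability}
Suppose that, along some sequence of $n$ tending to infinity, $\ba,\bb\in\CC^n$ have distinct entries and $\rho(\ba,\bb)\ge(1-o(1))\rho_n$. Then for large $n$, after applying an affine map to each vector, all the entries are integers, all but $o(n)$ of them lie in $[-n/2,n/2]$, and $V(\ba),V(\bb)\le(1+o(1))n^3/12$.
\end{lemma}
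\begin{proof}
We obtain the structure in stages. By symmetry, it is enough to prove each claim for $\ba$.

\begin{claim}\label{claim:rough}
For each $0<\delta\le1/10$ there is a $K$ such that, for large $n$, some $(1-2\delta)n$ or more entries of each vector form a $K$-regular set after an affine map.
\end{claim}
\begin{proof}
Let $g=g_{\ba,\bb}$. We have $\int\exp(-ng/400)=\Omega(n^{-5/2})$ by Lemma~\ref{lem:char}, and $\int\exp(-ng/800)=O(n^{-5/2})$ by~\eqref{eq:integral}. So for a large absolute constant $L$, at least half of the first integral comes from $T=\{\theta:g(\theta)\le L/n\}$, and $\mu(T)=\Omega(n^{-5/2})$.

For $x$ in the additive group generated by the entries of $\ba$, let
\[\nu(x)=\big(\E\|\theta(x(b-b'))\|^2\big)^{1/2},\]
where $\theta\in T$ and the entries $b,b'$ of $\bb$ are independent and uniform. Then $\nu$ is even and subadditive, and the average of $\nu(a_i-a_j)^2$ is at most $L/n$. Fix $j$ for which the average over $i$ is at most $L/n$, and let $D$ be the set of those $a_i-a_j$ with $\nu(a_i-a_j)^2\le L/(\delta n)$. Thus $0\in D$ and $|D|\ge(1-\delta)n$.

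Put $k=\lfloor\sqrt{\eta_0\delta n/(8L)}\rfloor$. For all $x,x'\in kD$ we have $\nu(x-x')^2\le\eta_0/2$, so $g_{kD,\bb}\le\eta_0$ on at least half of $T$. Applying Lemma~\ref{lem:key} to the set $kD$ and the entries of $\bb$, we conclude that $|kD|=O(n^{3/2})$.

A theorem of Lev~\cite{Lev} states that if a finite set $X\subset\Z$ has diameter $\ell$ and its differences generate $\Z$, then
\[|hX|\ge|(h-1)X|+\min\{\ell,h(|X|-2)+1\}\]
for all $h\ge2$. Let $H$ be the group generated by $D$. Take any surjective homomorphism $H\to\Z$ that is injective on $D$, and let $X$ be the image of $D$. Summing over $k/2\le h\le k$ gives
\[\frac k2\min\left\{\ell,\frac{k(|D|-2)}2\right\}\le|kX|\le|kD|=O(n^{3/2}).\]
Since $k^2|D|=\Omega_\delta(n^2)$, this forces $\ell\le K_0n$ for some $K_0=K_0(\delta)\ge1$. If $H\cong\Z^d$ with $d\ge2$, then the map $x\mapsto x_1+Nx_2+\dots+N^{d-1}x_d$ violates this bound for large $N$. So $H$ is cyclic, and after rescaling, $D$ is a set of integers of diameter at most $K_0n$.

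Finally, let $s=\lceil\log_2(4K_0)\rceil$. As long as some residue class to a modulus $q\ge2$ misses fewer than $\delta n/s$ elements of our set, discard these elements and map the class affinely onto $\Z$. Each step at least halves the diameter. After $s$ steps we would have at least $(1-2\delta)n$ integers with diameter at most $n/4$, so the process stops earlier. A translate of the final set is $K$-regular for $K=\max\{K_0,s/\delta\}$.
\end{proof}

Suppose that we have normalised the vectors and chosen $K$-regular sets of entries as in Claim~\ref{claim:rough}; call these sets the \emph{cores}. Let $\omega$ be the set of pairs $(i,\pi(i))$ for which $a_i$ or $b_{\pi(i)}$ lies outside its core, and let $U$ be the contribution of these pairs to $S$. Given $\omega$, the difference $S-U$ is the permutation sum of two subsets $A_\omega,B_\omega$ of the cores, of a common size $m\ge(1-4\delta)n$. Write $E_\omega$ and $\sigma_\omega$ for its conditional mean and standard deviation; by~\eqref{eq:variance}, $\sigma_\omega=\Omega(\sigma)$.

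With high probability, $A_\omega$ and $B_\omega$ are $2K$-regular. Indeed, the condition is automatic for moduli $q\ge20K$. For each of the boundedly many other residue classes, the number of elements of $A_\omega$ outside it is hypergeometric with mean at least $(1-2\delta)n/K$, and likewise for $B_\omega$.

Choose $t$ with $\Prob[S=t]=\rho(\ba,\bb)$. We apply Lemma~\ref{lem:local} when $A_\omega$ and $B_\omega$ are $2K$-regular, and Theorem~\ref{thm:halasz} with $r=s=1$ otherwise. This yields
\begin{equation}\label{eq:conditional}
\phi(0)-o(1)\le\E\left[\mathbf 1_{\{t-U\in\Z\}}\,\frac{\sigma}{\sigma_\omega}\,\phi\left(\frac{t-U-E_\omega}{\sigma_\omega}\right)\right],
\end{equation}
where the integrand is read as $0$ when $t-U\notin\Z$.

\begin{claim}\label{claim:interval}
After an affine map, all but $o(n)$ entries of each vector are integers in $[-n/2,n/2]$.
\end{claim}
\begin{proof}
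Fix $\delta$. By~\eqref{eq:conditional}, there is an $\omega$ with $\sigma_\omega\le(1+o(1))\sigma$. Since $V(B_\omega)\ge m(m^2-1)/12$, we get $V(A_\omega)\le m(m^2-1)/12+O(\delta n^3)$ for large $n$. Applying~\eqref{eq:variance} to $A_\omega$ gives $\sum_i\alpha_i^2=O(\delta n^3)$. So all but $O(\delta^{1/3}n)$ elements of $A_\omega$ lie within $n/2+\delta^{1/3}n$ of its mean. These elements are distinct integers. Hence, after an integer translation, all but $O(\delta^{1/3}n)$ entries of $\ba$ are integers in $[-n/2,n/2]$. The implied constant is absolute and $\delta$ was arbitrary, so the claim follows.
\end{proof}

From now on we normalise as in Claim~\ref{claim:interval}, and we take the cores to be the integer entries in $[-n/2,n/2]$. They are $3$-regular, so~\eqref{eq:conditional} applies to them, and now $\sigma_\omega=(1+o(1))\sigma$ for every $\omega$. Consequently, with high probability,
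\begin{equation}\label{eq:whp}
t-U\in\Z\qquad\text{and}\qquad t-U-E_\omega=o(\sigma).
\end{equation}

\begin{claim}
For large $n$, all entries of both vectors are integers.
\end{claim}
\begin{proof}
Suppose that $a_i\notin\Z$, and let $a_j$ be in the core. By~\eqref{eq:whp}, $S\in t+\Z$ with high probability. The same holds after swapping $\pi(i)$ and $\pi(j)$. So with high probability, $b_{\pi(i)}-b_{\pi(j)}$ is an integer whose product with $a_i-a_j$ is an integer. Such integers form a proper subgroup of $\Z$. But by Claim~\ref{claim:interval}, $b_{\pi(i)}-b_{\pi(j)}$ lies in any given proper subgroup with probability at most $1/2+o(1)$.
\end{proof}

\begin{claim}\label{claim:outliers}
In each vector, the squares of the entries outside the core sum to $o(n^3)$.
\end{claim}
\begin{proof}
Unconditionally, $S-U$ is the permutation sum of the vectors obtained by replacing the entries outside the cores with $0$. Its variance is therefore $(1+o(1))\sigma^2$. As $\E\sigma_\omega^2=(1+o(1))\sigma^2$ too, the conditional mean $E_\omega$ has variance $o(\sigma^2)$. By~\eqref{eq:whp}, there is a constant $t'$ such that $U=t'+o(\sigma)$ with high probability.

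Let $I$ index the entries of $\ba$ outside the core, and let $Q=\sum_{i\in I}a_i^2$. Pair each $i\in I$ with its own index $i'\notin I$, and condition on $\pi$ up to swaps within these pairs. Then $U$ is a constant plus $\sum_{i\in I}\pm c_i$, with independent uniform signs. If $b_{\pi(i)}$ and $b_{\pi(i')}$ are both in the core, then $|c_i|=|a_i||b_{\pi(i)}-b_{\pi(i')}|/2$.

For each $i$, with probability at least $3/4$ these two entries are in the core and differ by at least $n/10$. By Markov's inequality, $\sum_ic_i^2\ge n^2Q/800$ with probability at least $1/2$. By symmetry and the Paley--Zygmund inequality, the conditional probability that $|U-t'|\ge(\sum_ic_i^2)^{1/2}/2$ is at least $3/32$. Hence $n^2Q=o(\sigma^2)$, as required.
\end{proof}

The squares of the entries in a core sum to at most $(1+o(1))n^3/12$, so Claim~\ref{claim:outliers} completes the proof of the lemma.
\end{proof}

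To finish we must detect a relative difference of order $n^{-2}$ between two point probabilities, which is far below the error term in Lemma~\ref{lem:local}. We therefore deform the arithmetic progressions into the given vectors and differentiate. Using transpositions as in Stein's method of exchangeable pairs~\cite{Stein}, we write the derivative as a combination of terms with non-negative weights. It is then enough to estimate each term to leading order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for infinitely many $n$ there are vectors $\ba,\bb$ with distinct entries, not both arithmetic progressions, such that $\rho(\ba,\bb)>(1-5n^{-2})\rho_n$. Normalise them as in Lemma~\ref{lem:stability}, and sort them into increasing order. With $u_i=i-(n+1)/2$, write $a_i-\bar a=u_i+\alpha_i$ and $b_i-\bar b=u_i+\beta_i$. The sequences $\alpha$ and $\beta$ are non-decreasing and not both zero, so~\eqref{eq:variance} gives
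\begin{equation}\label{eq:deviation}
\sum_i(\alpha_i^2+\beta_i^2)=o(n^3)\qquad\text{and}\qquad\langle\alpha,u\rangle+\langle\beta,u\rangle\ge\frac{n-1}2.
\end{equation}

For $0\le\lambda\le1$, let $S_\lambda$ be the permutation sum of $a^\lambda=u+\lambda\alpha$ and $b^\lambda=u+\lambda\beta$. The entries of these vectors are $o(n^{3/2})$. Put $\theta_0=1/(8n^2)$, and define
\[F(y)=\int_{-\theta_0}^{\theta_0}e(\theta y)\,d\theta\qquad\text{and}\qquad P_\lambda(y)=\E F(S_\lambda-y).\]
If $\lambda\in\{0,1\}$, then $S_\lambda$ is supported on a coset of $\Z$. By Lemma~\ref{lem:char}, and Lemma~\ref{lem:local} applied to the cores or to $[n]$, we then have $|\E\,e(\theta S_\lambda)|\le\exp(-\Omega(n))$ for $\theta_0\le|\theta|\le1/2$. So for $\lambda\in\{0,1\}$ and $y$ in the relevant coset,
\begin{equation}\label{eq:endpoints}
P_\lambda(y)=\Prob[S_\lambda=y]+O(\sigma^{-3}).
\end{equation}

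\begin{claim}\label{claim:gauss}
Let $R$ be either $S_\lambda$, or the sum $\sum_{r\ne i,j}a^\lambda_rb^\lambda_{\pi(r)}$ conditioned on the values of $\pi(i)$ and $\pi(j)$ for some $i\ne j$. Then, uniformly in all these choices and in $y\in\R$,
\[\sigma\,\E F(R-y)=\phi(y/\sigma)+o(1)\qquad\text{and}\qquad\sigma^3\,\E F''(R-y)=\phi''(y/\sigma)+o(1).\]
\end{claim}
\begin{proof}
In either case $R$ is a permutation sum with mean $o(n^2)$. By~\eqref{eq:deviation}, it differs from the corresponding sum for $\lambda=0$ by two permutation sums of variance $o(n^5)$. So $R/\sigma$ tends to the standard normal distribution by Hoeffding's theorem.

For a positive proportion of the pairs $p,q$, we have $|p-q|\ge n/4$ and $|\alpha_p|,|\alpha_q|\le n/2$, whence $n/4\le|a^\lambda_p-a^\lambda_q|\le2n$. The same is true of $b^\lambda$. So with probability $\Omega(1)$, a random rectangle for $R$ has modulus between $n^2/16$ and $4n^2$. By Lemma~\ref{lem:char}, $|\E\,e(\theta R)|\le3\exp(-\Omega(\sigma^2\theta^2))$ for $|\theta|\le\theta_0$. Since $\sigma\theta_0\to\infty$, both estimates follow by dominated convergence.
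\end{proof}

Choose $x$ with $\Prob[S_1=x]=\rho(\ba,\bb)$. By~\eqref{eq:endpoints} and Claim~\ref{claim:gauss}, $\phi(x/\sigma)\ge\phi(0)-o(1)$, so $x=o(\sigma)$.

\begin{claim}\label{claim:derivative}
Uniformly in $\lambda$, we have $\frac{d}{d\lambda}P_\lambda(x)\le-(6-o(1))\rho_n/n^2$.
\end{claim}
\begin{proof}
The derivative is the sum of
\[\E\Big[\sum_i\alpha_ib^\lambda_{\pi(i)}F'(S_\lambda-x)\Big]\]
and a second term of the same form, with the roles of the two vectors exchanged. Put $\Delta_{ij}=b^\lambda_{\pi(i)}-b^\lambda_{\pi(j)}$. Since $\sum_i\alpha_i=0$, the first term equals
\[\frac1n\sum_{i<j}(\alpha_i-\alpha_j)\,\E\big[\Delta_{ij}F'(S_\lambda-x)\big].\]
Swapping $\pi(i)$ and $\pi(j)$ changes the sign of $\Delta_{ij}$ and subtracts $d_{ij}=(a_i^\lambda-a_j^\lambda)\Delta_{ij}$ from $S_\lambda$. Averaging over this swap gives $\E[\Delta_{ij}F'(S_\lambda-x)]=(a_i^\lambda-a_j^\lambda)I_{ij}/2$, where
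\[I_{ij}=\E\left[\Delta_{ij}^2\int_0^1F''(S_\lambda-\tau d_{ij}-x)\,d\tau\right].\]

To estimate $I_{ij}$, condition on $\pi(i)=k$ and $\pi(j)=l$. Then $S_\lambda-\tau d_{ij}=R+z$, where $R$ is as in Claim~\ref{claim:gauss} and the constant $z$ lies between $a^\lambda_ib^\lambda_k+a^\lambda_jb^\lambda_l$ and $a^\lambda_ib^\lambda_l+a^\lambda_jb^\lambda_k$. By that claim, the conditional mean of the integral is always $O(\sigma^{-3})$. If $|b^\lambda_k|,|b^\lambda_l|\le n$, then $z=o(\sigma)$, and this conditional mean is $-(\phi(0)+o(1))\sigma^{-3}$.

Any $k$ with $|b_k^\lambda|>n$ has $|b_k^\lambda|\le2|\beta_k|$. By~\eqref{eq:deviation}, the pairs involving such an index contribute only $o(n^2)$ to $\E\Delta_{ij}^2=(1+o(1))n^2/6$. Hence, uniformly in $i$ and $j$,
\[I_{ij}=-(1+o(1))\frac{\phi(0)n^2}{6\sigma^3}=-(24+o(1))\frac{\rho_n}{n^3}.\]

The weights $(\alpha_i-\alpha_j)(a_i^\lambda-a_j^\lambda)/n$ are non-negative, because both sequences are non-decreasing. Their sum over $i<j$ is $\langle\alpha,a^\lambda\rangle\ge\langle\alpha,u\rangle$. So the first term of the derivative is at most $-(12-o(1))\rho_n\langle\alpha,u\rangle/n^3$. The second satisfies the same bound with $\beta$ in place of $\alpha$, and the claim follows from~\eqref{eq:deviation}.
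\end{proof}

The point $x$ lies between two consecutive points of the coset supporting $S_0$, and at both of these $P_0\le\rho_n+O(\sigma^{-3})$ by~\eqref{eq:endpoints}. Claim~\ref{claim:gauss} gives $P_0''=O(\sigma^{-3})$, so $P_0(x)\le\rho_n+O(\sigma^{-3})$ as well. Combining this with~\eqref{eq:endpoints} and Claim~\ref{claim:derivative}, we obtain
\[\rho(\ba,\bb)=P_1(x)+O(\sigma^{-3})\le\rho_n-(6-o(1))\frac{\rho_n}{n^2}+O(\sigma^{-3}).\]
As $\sigma^{-3}=o(\rho_n/n^2)$, this contradicts our assumption for large $n$.
\end{proof}

\end{document}
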